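\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\ddc}{dd^c}
\newcommand{\X}{\mathcal X}
\newcommand{\G}{\mathscr G}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
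\newtheorem{rema}[theo]{Remark}

\begin{document}

\title{A non-linear form of the semistability of the cotangent sheaf}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,D)$ be a projective log canonical pair with reduced boundary, and let $L$ be a $\Q$-Cartier rank one subsheaf of the sheaf of logarithmic $q$-forms. We prove that $(1+t)^{-q}\vol(K_X+D+tL)$ is a non-increasing function of $t\ge 0$. The result is sharp, and no positivity is required of $L$ or of $K_X+D$. Its derivative at $t=0$ is the semistability theorem of Enoki and Guenancia. Its behavior at $t=\infty$ gives a quantitative Bogomolov-Sommese theorem, valid for Nakayama's numerical dimension, as well as Kawamata's product inequality for canonical volumes. The proof rests on a variant of the K\"ahler-Einstein equation in which the norm of a $q$-form is measured with the unknown metric.
\end{abstract}

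\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{Semistability}
Let $X$ be a complex projective manifold of dimension $n$, and let $L$ be a line bundle with a non-zero map $L\to\Omega_X^q$. The basic example is the determinant of a rank $q$ subsheaf of $\Omega^1_X$. This paper is about the question of how positive $L$ can be.

A first answer comes from K\"ahler-Einstein metrics. When $K_X$ is ample, the theorem of Aubin and Yau \cite{Aubin,Yau} implies
\[L\cdot K_X^{n-1}\le \frac qn\,K_X^n,\]
so that $\Omega_X^1$ is semistable. Enoki \cite{Enoki} extended semistability to canonical singularities. Guenancia \cite{Gue} extended it to log canonical pairs, for which he also proved polystability. It is the main input in the Miyaoka-Yau inequality for minimal pairs \cite{GT}.

\subsection*{The Bogomolov-Sommese theorem}
A second answer comes from Hodge theory. By the theorem of Bogomolov and Sommese \cite{Bog}, \cite[Corollary 6.9]{EV}, the Kodaira dimension of $L$ is at most $q$. This remains true on log canonical pairs \cite{GKKP}, and there are versions for the numerical dimension defined by positive currents \cite{Mou,Bou,Wu,LMPQZ}.

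The two answers carry different information. Semistability has a sharp constant but does not prevent $L$ from being big. The Bogomolov-Sommese theorem has a sharp exponent but no constant, and it says nothing when $L$ is not pseudo-effective.

\subsection*{A monotonicity formula}
Our main result shows that they are the two ends of a single statement.

\begin{thma}
Let $(X,D)$ be a projective log canonical pair of dimension $n$, with $D$ reduced. Let $1\le q\le n$, and let $L\subset \Omega_X^{[q]}(\log D)$ be a $\Q$-Cartier reflexive subsheaf of rank one. Then for every nef class $B$, the function
\[t\longmapsto \frac{\vol(K_X+D+B+tL)}{(1+t)^q}\]
is non-increasing on $[0,+\infty)$. In particular,
\[\vol(K_X+D+tL)\le (1+t)^q\,\vol(K_X+D)\qquad\text{for all } t\ge0.\]
\end{thma}

Equality holds for all $t$ when $X=X_1\times X_2$ is a product of canonically polarized manifolds and $L=K_{X_1}$. For comparison, semistability and the concavity of $\vol^{1/n}$ give the factor $(1+qt/n)^n$, which has the wrong order of growth when $q<n$. Theorem A has the following consequences, proved in \S\ref{sec:cons}.
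\begin{itemize}
\item Its derivative at $t=0$ is the semistability of the logarithmic cotangent sheaf.
\item The order of growth at infinity gives $h^0(X,A+mL)\le Cm^q$ for $A$ ample, with an explicit constant independent of $L$. Hence $\kappa_\sigma(L)\le q$. Note that by \cite{Les}, the growth of $h^0(X,A+mL)$ is not governed in general by the numerical dimension of \cite{Bou}.
\item The leading coefficient at infinity gives Kawamata's inequality \cite{Kaw} for the volume of a fiber space, in a form that does not require $L$ to come from a fibration.
\item On a canonically polarized manifold, equality for a single $t>0$ forces $L$ to be the determinant of a direct summand of $\Omega^1_X$ of rank $q$.
\end{itemize}

Theorem A is obtained by integrating a slope inequality which holds for arbitrary polarizations.

\begin{thmb}
Let $X$ be a projective manifold of dimension $n$, $D$ a reduced simple normal crossing divisor, and $L$ a line bundle with a non-zero map $L\to\Omega^q_X(\log D)$. Let $H$ and $B$ be nef classes. If $K_X+D+B+tL-H$ is pseudo-effective for some $t\ge 0$, then
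\[(K_X+D+B-L)\cdot H^{n-1}\ge \frac{n-q}{n}\,H^n.\]
\end{thmb}

The case $t=0$ is what the method of \cite{Enoki,Gue,CP16} yields. The point of Theorem B is that the conclusion does not deteriorate as $t$ grows.

\subsection*{A K\"ahler-Einstein equation with a differential form}
Assume for a moment that $D=B=0$, that $L$ is a subbundle of $\Omega_X^q$ and that $K_X+tL$ is ample. A K\"ahler metric $\om$ induces a hermitian metric on $L$, whose curvature we denote by $\rho_\om$. We solve
\[\om=-\Ric\om+t\,\rho_\om .\]
For this metric, the Bochner formula and the Nakano identity can be added in such a way that the terms without cohomological meaning cancel. No sign condition on $\rho_\om$ is needed. This is what allows $L$ to be arbitrary.

In general the form has zeros and poles, and the class is only big. We treat the zeros by adding auxiliary forms and summing the resulting inequalities, the poles by passing to orbifolds, and big classes by Fujita approximation.

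Several ingredients are borrowed. The regularization of effective divisors follows \cite{Enoki,Gue}, and the Laplacian estimate is modelled on \cite{Aubin,Yau,Paun}. Other fully non-linear equations with differential forms as coefficients are studied in \cite{FM}. The special Fujita approximations of \S\ref{sec:fujita} were conjectured by Li \cite{Li} and constructed by Trusiani \cite{Tru}; we include a proof for completeness. Finally, the qualitative implication ``$K_X+D+tL$ big $\Rightarrow K_X+D$ big'' contained in Theorem A is in the line of the work of Campana and P\u aun \cite{CP19}, which deals with arbitrary tensors. Our sharp inequality is proved for differential forms only, cf.\ Remark \ref{rem:open}.

\subsection*{Organization of the paper}
\begin{itemize}
\item \S\ref{sec:ma}: We solve the equation above, with a Laplacian estimate that survives when the data degenerate.
\item \S\ref{sec:slope}: We prove Theorem B and deduce a numerical vanishing theorem.
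\item \S\ref{sec:vol}: We prove Theorem A, first for log smooth pairs and then for log canonical ones.
\item \S\ref{sec:cons}: We study the two ends $t=0$ and $t=\infty$, and the case of equality.
\end{itemize}

\section{A Monge-Amp\`ere equation with differential forms}
\label{sec:ma}

In this section $X$ is a compact connected K\"ahler orbifold of dimension $n$, and $1\le q\le n$. Forms, metrics and line bundles are understood in the orbifold sense, and local computations take place in uniformizing charts. The maximum principle, Stokes' formula, Hodge theory and linear elliptic theory hold as on manifolds \cite{Bai}. Orbifolds are only needed when $D\ne0$.

\subsection{Twisted forms}
We set $\ddc=\frac i{2\pi}\partial\bar\partial$. A real $(1,1)$-form $\alpha=\frac i{2\pi}\sum\alpha_{j\bar k}\,dz_j\wedge d\bar z_k$ is identified with the hermitian form $\alpha(\xi)=\sum\alpha_{j\bar k}\xi_j\bar\xi_k$.

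Let $\om$ be a K\"ahler metric with curvature tensor $R$. For a $(1,0)$-vector $\xi$, let $R_\xi$ be the real $(1,1)$-form given by $R_\xi(\eta)=R(\xi,\bar\xi,\eta,\bar\eta)$. Then
\begin{equation}\label{eq:sym}
R_\xi(\eta)=R_\eta(\xi),\qquad \tr_\om R_\xi=(\Ric\om)(\xi).
\end{equation}

Let $(L,h)$ be a hermitian line bundle with curvature form $\rho\in c_1(L)$, and let $u$ be a holomorphic section of $\Omega^q_X\otimes L^{-1}$. We write $|u|^2$, or $|u|^2_{\om,h}$, for its squared norm. If $\alpha$ is a real $(1,1)$-form, we set
\[\alpha[u]:=-\frac{d}{ds}\Big|_{s=0}|u|^2_{\om+s\alpha,h}.\]
This is linear in $\alpha$. In unitary frames where $\alpha$ is diagonal with eigenvalues $\alpha_j$ and $u=\sum_{|I|=q}u_I\,dz_I$, we have $\alpha[u]=\sum_I\big(\sum_{j\in I}\alpha_j\big)|u_I|^2$. Therefore
\begin{equation}\label{eq:bracket}
\om[u]=q|u|^2,\qquad\text{and}\qquad 0\le\alpha[u]\le |u|^2\tr_\om\alpha\quad\text{if }\alpha\ge0 .
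\end{equation}
Computing in normal coordinates for $\om$ and a normal frame for $h$, one gets the Bochner formula
\begin{equation}\label{eq:bochner}
(\ddc|u|^2)(\xi)=|\nabla_\xi u|^2+R_\xi[u]+\rho(\xi)|u|^2 .
\end{equation}

\subsection{The estimate}
Fix a K\"ahler metric $\om_0$. Consider finitely many hermitian line bundles $(L_a,h_a)$ with curvature forms $\rho_a$, and holomorphic sections $u_a$ of $\Omega_X^q\otimes L_a^{-1}$ \emph{without common zero}. For a K\"ahler metric $\om$, we put
\[N(\om):=\sum_a|u_a|^2_{\om,h_a}>0 .\]
The function $N$ is non-increasing in $\om$ and homogeneous of degree $-q$. Given $t\ge0$ and a smooth function $F$, we study the equation
\begin{equation}\label{eq:ma}
\om^n=N(\om)^t\,e^{\vp+F}\,\om_0^n,\qquad \om=\om_0+\ddc\vp>0 .
\end{equation}
The next estimate uses no pointwise lower bound on $F$ or on $N(\om_0)$.

\begin{prop}\label{prop:est}
Let $\vp$ be a smooth solution of \eqref{eq:ma}, and let $C\ge1$ be such that:
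\begin{enumerate}
\item[$(i)$] $t\le C$, $F\le C$ and $N(\om_0)\le C$;
\item[$(ii)$] $\ddc F\ge-C\om_0$, and $\rho_a\ge-C\om_0$ for all $a$;
\item[$(iii)$] $\int_X\big(F+t\log N(\om_0)\big)\om_0^n\ge-C$.
\end{enumerate}
Then there is a constant $M$, depending only on $(X,\om_0)$ and $C$, such that $|\vp|\le M$ and
\[M^{-1}N(\om_0)^te^F\,\om_0\le\om\le M\om_0 .\]
\end{prop}

\begin{proof}
The constants $M_i$ below depend only on $(X,\om_0)$ and $C$. Set $\tau:=\tr_{\om_0}\om$.

\smallskip
\noindent\emph{The bound on $\vp$.} At a minimum point of $\vp$ we have $\om\ge\om_0$, hence $N(\om)\le C$ and $1\le C^te^{\vp+C}$. So $\vp\ge-M_1$.

Next, $\om\le\tau\om_0$ gives $\om^n\le\tau^n\om_0^n$ and $N(\om)\ge\tau^{-q}N(\om_0)$. Thus
\[\vp+F+t\log N(\om_0)\le(n+tq)\log\tau\le (n+tq)\,\tau .\]
Since $\int_X\tau\,\om_0^n=n\int_X\om_0^n$, assumption $(iii)$ bounds $\int_X\vp\,\om_0^n$ from above. As $\Delta_{\om_0}\vp\ge-n$, Green's formula gives $\vp\le M_2$.

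\smallskip
\noindent\emph{The linearized operator.} For a real $(1,1)$-form $\alpha$, put
\[T(\alpha):=\tr_\om\alpha+\frac{t}{N(\om)}\sum_a\alpha[u_a],\]
and let $\mathscr L:=T\circ\ddc$. By \eqref{eq:bracket}, $T(\om)=n+tq$, and at each point there are an $\om$-unitary basis $(e_j)$ and numbers $\lambda_j\in[1,1+t]$ such that
\begin{equation}\label{eq:T}
T(\alpha)=\sum_j\lambda_j\,\alpha(e_j)\qquad\text{for all }\alpha .
\end{equation}

Write $N=N(\om)$. The Cauchy-Schwarz inequality gives $|\partial_\eta N|^2\le N\sum_a|\nabla_\eta u_a|^2$ for every vector $\eta$. Hence \eqref{eq:bochner} and $(ii)$ imply
\[(\ddc\log N)(\eta)\ge\frac1N\sum_aR_\eta[u_a]-C\om_0(\eta).\]
On the other hand, \eqref{eq:ma} yields
\[\Ric\om+t\,\ddc\log N=\Ric\om_0-\ddc\vp-\ddc F\le M_3\,\om_0 .\]
Together with \eqref{eq:sym}, these two inequalities give
\begin{equation}\label{eq:TR}
T(R_\eta)\le M_4\,\om_0(\eta)\qquad\text{for all }\eta .
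\end{equation}
This bound replaces the upper bound on the Ricci curvature in the estimate of Aubin and Yau.

\smallskip
\noindent\emph{The bound on $\tau$.} The function $\tau$ is the squared norm of the identity, viewed as a holomorphic section of $(T_X,\om_0)^*\otimes(T_X,\om)$. If $(\eta_k)$ is an $\om_0$-unitary basis, the Bochner formula for this section gives
\[(\ddc\log\tau)(\xi)\ge-\frac1\tau\sum_kR_\xi(\eta_k)-M_5\,\om_0(\xi),\]
where $M_5$ comes from the curvature of $\om_0$. We take $\xi=e_j$, multiply by $\lambda_j$ and sum. By \eqref{eq:sym}, \eqref{eq:T} and \eqref{eq:TR},
\[\mathscr L\log\tau\ge-\frac1\tau\sum_kT(R_{\eta_k})-M_5T(\om_0)\ge-\frac{nM_4}\tau-M_5(1+t)\tr_\om\om_0\ge-M_6\tr_\om\om_0 .\]
In the last step we used $\tau\cdot\tr_\om\om_0\ge1$. Moreover $\mathscr L\vp=T(\om)-T(\om_0)\le n+tq-\tr_\om\om_0$, so that
\[\mathscr L\big(\log\tau-(M_6+1)\vp\big)\ge\tr_\om\om_0-M_7 .\]
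At a maximum point of $\log\tau-(M_6+1)\vp$ we get $\om\ge M_7^{-1}\om_0$. At this point $N(\om)\le M_7^qC$, so $\om^n/\om_0^n$ is bounded above by \eqref{eq:ma}. The eigenvalues of $\om$ with respect to $\om_0$ are then bounded below and have bounded product, so $\tau$ is bounded at this point. Since $\vp$ is bounded, $\om\le M_8\om_0$ on $X$.

Finally $N(\om)\ge M_8^{-q}N(\om_0)$, so $\om^n\ge M_9^{-1}N(\om_0)^te^F\om_0^n$. Combined with $\om\le M_8\om_0$, this gives the lower bound on $\om$.
\end{proof}

\begin{theo}\label{thm:exist}
For every $t\ge0$ and every smooth $F$, equation \eqref{eq:ma} has a unique smooth solution.
\end{theo}

\begin{proof}
Locally, the equation reads $\Phi(x,\om)=\vp+(\text{a given smooth function})$, where
\[\Phi(x,g)=\log\det g-t\log N(x,g)\]
is a smooth function of the point $x$ and of the positive hermitian matrix $g$. Its derivative in $g$ is $T$, so it is elliptic. Uniqueness follows from the maximum principle.

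The function $\Phi$ is also concave in $g$. Indeed, in a $g$-unitary frame diagonalizing $\alpha$,
\[N(x,g+s\alpha)=\sum_{a,I}|u_{a,I}|^2\prod_{j\in I}(1+s\alpha_j)^{-1}\]
is a sum of log-convex functions of $s$, hence is log-convex.

We use the continuity method, replacing $F$ by $F_s=sF-(1-s)\,t\log N(\om_0)$ for $s\in[0,1]$. For $s=0$, the function $\vp=0$ is a solution. The linearization is $\mathscr L-1$, which is invertible, so the set of $s$ for which a solution exists is open.

By Proposition \ref{prop:est}, the solutions are uniformly bounded and satisfy $c^{-1}\om_0\le\om\le c\,\om_0$, with $c$ independent of $s$. In particular they are bounded in $\mathscr C^1$. On this compact convex set of matrices, $\Phi$ is concave and uniformly elliptic. The complex Evans-Krylov theorem \cite[Theorem 1.2]{TWWY} therefore gives a uniform $\mathscr C^{2,\beta}$ bound for some $\beta>0$. Schauder estimates bound the higher derivatives, so the set is also closed.
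\end{proof}

\section{The slope inequality}
\label{sec:slope}

\subsection{Generalities}
In this section $(X,D)$ is a \emph{log smooth pair}: $X$ is a projective manifold of dimension $n$ and $D=\sum D_i$ is a reduced simple normal crossing divisor. Classes are elements of $N^1(X)_\R$, and $A\le A'$ means that $A'-A$ is pseudo-effective.

\begin{defi}
A $\Q$-divisor $L$ is \emph{dominated by $q$-forms} on $(X,D)$ if there is a line bundle $L^+\ge L$ with a non-zero map $L^+\to\Omega^q_X(\log D)$.
\end{defi}

For $m\ge 2$, let $\X_m$ be the orbifold structure of order $m$ along each $D_i$. Near a point where $D=(z_1\cdots z_k=0)$, a uniformizing chart is
\[(w_1,\dots,w_n)\mapsto(w_1^m,\dots,w_k^m,w_{k+1},\dots,w_n).\]
We use the same letter for a class on $X$ and its pull-back to $\X_m$; intersection numbers are unchanged. We need three facts.

\smallskip
$\bullet$ Every ample class on $X$ contains a K\"ahler metric on $\X_m$. It suffices to add to a K\"ahler form of $X$ a small multiple of $\ddc\sum_i|\sigma_i|^{2/m}$, where $\sigma_i$ cuts out $D_i$.

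\smallskip
$\bullet$ The divisor $\mathcal D=(w_1\cdots w_k=0)$ has class $D/m$, and $K_{\X_m}=K_X+D-D/m$. Since $dz_i/z_i=m\,dw_i/w_i$, a non-zero map $L\to\Omega^q_X(\log D)$ induces a non-zero map $L(-\mathcal D)\to\Omega^q_{\X_m}$.

\smallskip
$\bullet$ There are finitely many line bundles $L_a$ on $\X_m$ and holomorphic sections $u_a$ of $\Omega^q_{\X_m}\otimes L_a^{-1}$ without common zero. Indeed, at a point $x$ we may take the coordinates $z_i$ to be rational functions. Put $\vartheta_i=dz_i/z_i$ if $i\le k$, and $\vartheta_i=dz_i$ otherwise. Multiply the meromorphic form $\vartheta_1\wedge\dots\wedge\vartheta_q$ by the canonical section of its polar divisor on $\X_m$. The result is holomorphic and does not vanish at $x$. We conclude by compactness.

\subsection{Statement of the result}
The following statement contains Theorem B.

\begin{theo}\label{thm:slope}
Let $L$ be dominated by $q$-forms on a log smooth pair $(X,D)$. Let $H$ and $B$ be nef classes such that $H\le K_X+D+B+tL$ for some $t\ge0$. Then
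\[(K_X+D+B-L)\cdot H^{n-1}\ge\frac{n-q}n\,H^n .\]
\end{theo}

\subsection{An application to vanishing theorems}
Letting $t$ go to infinity removes the canonical class from the statement.

\begin{coro}\label{cor:van}
Let $L$ be a line bundle whose class is a difference $H-B$ of nef classes. If
\[n\,B\cdot H^{n-1}<(n-q)\,H^n,\]
then $H^0(X,\Omega_X^q(\log D)\otimes L^{-1})=0$.
\end{coro}

\begin{proof}
Suppose that there is a non-zero section. Choose an ample class $G$ such that $K_X+D+G\ge0$. For $t>0$ we have $tH\le K_X+D+(G+tB)+tL$. Theorem \ref{thm:slope} gives
\[(K_X+D+G+tB-L)\cdot H^{n-1}\ge t\,\frac{n-q}n\,H^n,\]
which is false for large $t$.
\end{proof}

For $q=n-1$, the hypothesis is Siu's criterion for $L$ to be big, and we recover a case of the Bogomolov-Sommese theorem. For $q<n-1$ it does not even force $L$ to be pseudo-effective. The constant is optimal. To see this, take $X=X_1\times X_2$ with $\dim X_1=q$ and $K_{X_1}$ ample, $L=K_{X_1}$, and $B$ ample on $X_2$.

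\subsection{Proof of the Theorem}
The proof has four steps.

\medskip
\noindent\textbf{Step 1. Reduction to an orbifold without boundary.}

Replacing $L$ by $L^+$ weakens the hypothesis and strengthens the conclusion. So we may assume that $L$ is a line bundle mapping non-trivially to $\Omega_X^q(\log D)$.

Let $G$ be ample. By continuity, it is enough to treat $H+\delta G$ and $B+2\delta G$ for $\delta>0$. So we may assume that $H$ and $B$ are ample and that $K_X+D+B+tL-H$ is big.

Set $\X=\X_m$ and $L_0=L(-\mathcal D)$, and let $u_0\ne0$ be the given section of $\Omega^q_\X\otimes L_0^{-1}$. For $m$ large, the class
\[K_\X+B+tL_0-H=(K_X+D+B+tL-H)-\frac{1+t}m\,D\]
is still big. It is thus represented by an effective $\R$-divisor $E=\sum c_jE_j$ on $X$. We will prove
\begin{equation}\label{eq:goal}
(1+t)\,L_0\cdot H^{n-1}\le\frac qn\,H^n+E\cdot H^{n-1}.
\end{equation}
After substituting $E=K_\X+B+tL_0-H$, this reads $(K_\X+B-L_0)\cdot H^{n-1}\ge\frac{n-q}nH^n$. Since $K_\X-L_0=K_X+D-L$, it is the statement of the theorem.

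\medskip
\noindent\textbf{Step 2. An integral inequality.}

\begin{lemm}\label{lem:int}
Let $\om$ be a K\"ahler metric on $\X$, $(L',h)$ a hermitian line bundle with curvature $\rho$, and $u$ a holomorphic section of $\Omega^q_\X\otimes L'^{-1}$. Assume that
\[t\rho-\Ric\om\le\om+\chi\]
for some $t\ge0$ and some semipositive $(1,1)$-form $\chi$. Then
\[(1+t)\int_\X|u|^2\tr_\om\rho\ \om^n\le\int_\X|u|^2\,(q+\tr_\om\chi)\,\om^n .\]
\end{lemm}

\begin{proof}
Taking the trace of \eqref{eq:bochner} and integrating, we get
\begin{equation}\label{eq:B}
\int_\X\big((\Ric\om)[u]+|u|^2\tr_\om\rho\big)\,\om^n\le0 .
\end{equation}
Now view $u$ as a $(q,0)$-form with values in $L'^{-1}$. It satisfies $\bar\partial u=0$, and $\bar\partial^*u=0$ for degree reasons. The Nakano identity $\Delta''=\Delta'+[i\Theta(L'^{-1}),\Lambda]$, cf.\ \cite[Chapter VII]{Dem}, shows that $\la[i\Theta(L'^{-1}),\Lambda]u,u\ra$ has non-positive integral. In a unitary frame where $\rho$ is diagonal with eigenvalues $r_j$, this function is a fixed positive multiple of $\sum_I\big(\sum_{j\notin I}r_j\big)|u_I|^2$. Hence
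\begin{equation}\label{eq:N}
\int_\X\big(|u|^2\tr_\om\rho-\rho[u]\big)\,\om^n\le0 .
\end{equation}
Adding $t$ times \eqref{eq:N} to \eqref{eq:B} gives
\[(1+t)\int_\X|u|^2\tr_\om\rho\ \om^n\le\int_\X(t\rho-\Ric\om)[u]\ \om^n .\]
We conclude with \eqref{eq:bracket}.
\end{proof}

If $|u|$ is constant and $\chi$ is closed, both sides in Lemma \ref{lem:int} are intersection numbers. Since $u_0$ may have zeros, we cannot make its norm constant. We will make a sum of squared norms constant instead.

\medskip
\noindent\textbf{Step 3. Construction of the metrics.}

Choose sections $u_a$ of $\Omega^q_\X\otimes L_a^{-1}$, for $1\le a\le\ell$, without common zero. For $0\le a\le\ell$, fix a hermitian metric $h_a$ on $L_a$, with curvature $\rho_a$. Fix K\"ahler metrics $\om_0\in H$ and $\om_B\in B$ on $\X$.

Let $s_j$ cut out $E_j$, and fix a hermitian metric on $\mathcal O(E_j)$ with curvature $\theta_j$. For $0<\ep\le1$, set
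\[\psi_\ep=\sum_jc_j\log(|s_j|^2+\ep),\qquad\theta_\ep=\sum_jc_j\theta_j+\ddc\psi_\ep .\]
The form $\theta_\ep$ represents $E$. Since $\theta_j+\ddc\log(|s_j|^2+\ep)\ge\frac{\ep}{|s_j|^2+\ep}\,\theta_j$, there is a constant $C_1$ such that
\[\chi_\ep:=\theta_\ep+\gamma_\ep\,\om_0\ge0,\qquad\text{where }\ \gamma_\ep:=C_1\sum_j\frac\ep{|s_j|^2+\ep}.\]
By the $\ddc$-lemma, there is a smooth function $f$ with
\[-\Ric\om_0+\om_B+t\rho_0+\ddc f=\om_0+\sum_jc_j\theta_j .\]

We apply Theorem \ref{thm:exist} to the sections $u_0,\sqrt\ep\,u_1,\dots,\sqrt\ep\,u_\ell$. It provides a K\"ahler metric $\om_\ep=\om_0+\ddc\vp_\ep$ such that
\begin{equation}\label{eq:maeps}
\om_\ep^n=N_\ep^t\,e^{\vp_\ep+f+\psi_\ep}\,\om_0^n,\qquad N_\ep:=|u_0|^2_{\om_\ep,h_0}+\ep\sum_{a\ge1}|u_a|^2_{\om_\ep,h_a}.
\end{equation}
The functions $f+\psi_\ep$ are uniformly bounded above and uniformly quasi-plurisubharmonic. The functions $\log|s_j|^2$ and $\log|u_0|^2_{\om_0,h_0}$ are integrable. So the assumptions of Proposition \ref{prop:est} hold with a constant independent of $\ep$, and we obtain
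\begin{equation}\label{eq:unif}
M^{-1}\,|u_0|_{\om_0,h_0}^{2t}\prod_j|s_j|^{2c_j}\ \om_0\le\om_\ep\le M\om_0
\end{equation}
with $M$ independent of $\ep$.

We now endow $L_a$ with the metric $N_\ep h_a$, whose curvature is $\rho_{a,\ep}=\rho_a-\ddc\log N_\ep$. For these metrics, the squared norms of $u_0$ and of $\sqrt\ep\,u_a$ are
\[p_0=\frac{|u_0|^2_{\om_\ep,h_0}}{N_\ep},\qquad p_a=\frac{\ep\,|u_a|^2_{\om_\ep,h_a}}{N_\ep}\quad(a\ge1),\]
and they satisfy $\sum_{a\ge0}p_a=1$. Applying $\ddc\log$ to \eqref{eq:maeps}, we find
\begin{equation}\label{eq:ric}
t\rho_{0,\ep}-\Ric\om_\ep=\om_\ep+\theta_\ep-\om_B\le\om_\ep+\chi_\ep .
\end{equation}

\medskip
\noindent\textbf{Step 4. Summing and passing to the limit.}

In this step, traces are taken with respect to $\om_\ep$. By \eqref{eq:ric}, Lemma \ref{lem:int} applies to $u_0$ and gives
\[(1+t)\int_\X p_0\tr\rho_{0,\ep}\ \om_\ep^n\le\int_\X p_0\,(q+\tr\chi_\ep)\,\om_\ep^n .\]
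For $a\ge1$, the form $\rho_{a,\ep}-\rho_{0,\ep}=\rho_a-\rho_0$ does not depend on $\ep$. So it lies between $-C_2\om_0$ and $C_2\om_0$ for some constant $C_2$. Lemma \ref{lem:int} applies to $\sqrt\ep\,u_a$ with $\chi=\chi_\ep+tC_2\om_0$. Setting $C_3=(1+2t)C_2$, we get
\[(1+t)\int_\X p_a\tr\rho_{0,\ep}\ \om_\ep^n\le\int_\X p_a\,(q+\tr\chi_\ep+C_3\tr\om_0)\,\om_\ep^n .\]
We add these $\ell+1$ inequalities and divide by $n$. Since $\sum p_a=1$, the result is
\[(1+t)\,L_0\cdot H^{n-1}\le\frac qn\,H^n+E\cdot H^{n-1}+\int_\X\big(\gamma_\ep+C_3(1-p_0)\big)\,\om_0\wedge\om_\ep^{n-1}.\]

It remains to see that the last integral tends to zero with $\ep$. The functions $\gamma_\ep$ and $1-p_0$ are uniformly bounded, and $\om_0\wedge\om_\ep^{n-1}\le M^{n-1}\om_0^n$. Consider a point where neither $u_0$ nor any $s_j$ vanishes. There $\gamma_\ep\to0$. By \eqref{eq:unif}, the metrics $\om_\ep$ remain comparable to $\om_0$ at this point, so $1-p_0=O(\ep)$. The dominated convergence theorem gives \eqref{eq:goal}, and Theorem \ref{thm:slope} is proved. \qed

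\section{Monotonicity of the volume}
\label{sec:vol}

\subsection{Volumes and Fujita approximations}
\label{sec:fujita}
Let $X$ be a projective manifold of dimension $n$. A \emph{modification} of $X$ will mean a birational morphism $\pi:Y\to X$ from a projective manifold.

The volume is a continuous function on $N^1(X)_\R$. It is homogeneous of degree $n$, non-decreasing for $\le$, positive exactly on the big cone, and equal to $H^n$ on a nef class $H$. Moreover $\vol(\pi^*M+F)=\vol(M)$ if $F$ is effective and $\pi$-exceptional. We refer to \cite{Laz} for these properties. We also use two results of Boucksom, Favre and Jonsson \cite[Theorem A and Corollary 3.4]{BFJ}.
\begin{enumerate}
\item[(V1)] The volume is $\mathscr C^1$ on the big cone. Its derivative at $M$ in the direction $\gamma$ is written $n\la M^{n-1}\ra\cdot\gamma$. If $M$ is nef and big, then $\la M^{n-1}\ra=M^{n-1}$.
\item[(V2)] Given classes $M$ and $\gamma$ on $X$, there is a constant $C$ such that for every modification $\pi$, every nef class $H\le\pi^*M$ and every $s\in[0,1]$,
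\[\vol(H+s\pi^*\gamma)\ge H^n+ns\,H^{n-1}\cdot\pi^*\gamma-Cs^2.\]
\end{enumerate}
By homogeneity, $\la M^{n-1}\ra\cdot M=\vol(M)$.

An \emph{approximation} of a big $\Q$-divisor $M$ is a sequence of modifications $\pi_k:Y_k\to X$ and of nef classes $H_k\le\pi_k^*M$ such that $H_k^n\to\vol(M)$. By Fujita's theorem \cite[Theorem 11.4.4]{Laz}, there is one such that $\pi_k^*M\equiv H_k+E_k$, with $H_k$ an ample $\Q$-divisor and $E_k$ an effective $\Q$-divisor.

For any approximation, (V2) gives
\[\vol(M+s\gamma)\ge\vol(M)+ns\limsup_k H_k^{n-1}\cdot\pi_k^*\gamma-Cs^2.\]
Applying this to $\pm\gamma$ and letting $s\to0$, we get
\begin{equation}\label{eq:conv}
H_k^{n-1}\cdot\pi_k^*\gamma\longrightarrow\la M^{n-1}\ra\cdot\gamma\qquad\text{for all }\gamma\in N^1(X)_\R .
\end{equation}

Theorem \ref{thm:slope} on $Y_k$ involves $K_{Y_k}$, which is not a pull-back. We therefore need the following result of Trusiani \cite{Tru}, which was conjectured in \cite{Li}.

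\begin{prop}\label{prop:fujita}
Every big $\Q$-divisor $M$ has an approximation such that $K_{Y_k/X}\cdot H_k^{n-1}\to0$.
\end{prop}

\begin{proof}
Fix an ample divisor $G$ such that $G-K_X$ is ample. Let $\eta>0$ be a small rational number, so that $M_\eta=M-\eta G$ is big. By Fujita's theorem and \eqref{eq:conv}, there is a modification $\mu:Y\to X$ with $\mu^*M_\eta\equiv A+E$, where $A$ is an ample $\Q$-divisor, $E$ is effective, and
\[A^n\ge\vol(M_\eta)-\eta^2,\qquad A^{n-1}\cdot\mu^*G\ge\la M_\eta^{n-1}\ra\cdot G-\eta .\]
Put $P=A+\eta\mu^*G$. This class is nef, and by (V1),
\begin{equation}\label{eq:P}
P^n\ge A^n+n\eta\,A^{n-1}\cdot\mu^*G\ge\vol(M)-o(\eta).
\end{equation}

Consider the big divisor
\[Q:=P+\eta K_{Y/X}=\eta K_Y+A+\eta\mu^*(G-K_X).\]
It is a multiple of $K_Y$ plus an ample $\Q$-divisor, so its section ring is finitely generated \cite[Corollary 1.1.2]{BCHM}. Hence there is a modification $\nu:W\to Y$ with $\nu^*Q=H+Z$, where $H$ is semiample, $Z$ is effective and $H^n=\vol(Q)\ge P^n$. Put $\pi=\mu\circ\nu$.

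We have $\pi^*M-H\equiv\Gamma$, where $\Gamma=Z+\nu^*E-\eta\nu^*K_{Y/X}$. The divisor $-\Gamma$ is $\pi$-nef and $\pi_*\Gamma$ is effective. So $\Gamma$ is effective by the negativity lemma \cite[Lemma 3.39]{KM}. Thus $H\le\pi^*M$ and $P^n\le H^n\le\vol(M)$.

For $s\in[0,1]$ we have $\vol(H+s(Z+K_{W/Y}))\le\vol(Q)=H^n$. By (V1), this forces
\[Z\cdot H^{n-1}=K_{W/Y}\cdot H^{n-1}=0 .\]
The Khovanskii-Teissier inequality gives $\nu^*P\cdot H^{n-1}\ge(P^n)^{1/n}(H^n)^{(n-1)/n}\ge P^n$. Therefore
\[\eta\,K_{W/X}\cdot H^{n-1}=\nu^*(Q-P)\cdot H^{n-1}\le H^n-P^n=o(\eta),\]
by \eqref{eq:P}. It remains to let $\eta$ tend to zero.
\end{proof}

\subsection{The log smooth case}

\begin{theo}\label{thm:smooth}
Let $L$ be dominated by $q$-forms on a log smooth pair $(X,D)$, and let $B$ be nef. Then $(1+t)^{-q}\vol(K_X+D+B+tL)$ is non-increasing on $[0,+\infty)$.
\end{theo}

\begin{proof}
By continuity we may assume that $B$ is an ample $\Q$-divisor. Set $M_t=K_X+D+B+tL$ and $v(t)=\vol(M_t)$.

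Let $t\ge0$ be a rational number such that $M_t$ is big. Choose an approximation $(\pi_k,H_k)$ of $M_t$ as in Proposition \ref{prop:fujita}. Further blow-ups do not change $K_{Y_k/X}\cdot H_k^{n-1}$, so we may assume that $D^{(k)}:=(\pi_k^*D)_{\rm red}$ has simple normal crossings. Logarithmic forms pull back to logarithmic forms. Hence $\pi_k^*L$ is dominated by $q$-forms on $(Y_k,D^{(k)})$, and
\[K_{Y_k}+D^{(k)}=\pi_k^*(K_X+D)+F_k,\]
where $F_k$ and $K_{Y_k/X}-F_k$ are effective. In particular $F_k\cdot H_k^{n-1}\to0$.

Since $H_k\le\pi_k^*M_t+F_k$, Theorem \ref{thm:slope} applies on $Y_k$ and gives
\[\big(\pi_k^*(M_t-(1+t)L)+F_k\big)\cdot H_k^{n-1}\ge\frac{n-q}n\,H_k^n .\]
We let $k\to\infty$ and use \eqref{eq:conv}. We obtain $v(t)-\frac{1+t}n\,v'(t)\ge\frac{n-q}n\,v(t)$, that is,
\[(1+t)\,v'(t)\le q\,v(t).\]
By (V1), this inequality extends to all real $t\ge0$ such that $v(t)>0$. The function $(1+t)^{-q}v(t)$ is continuous and non-negative, and its derivative is non-positive wherever the function is positive. It is therefore non-increasing.
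\end{proof}

\subsection{An extension to log canonical pairs}
Let $(X,D)$ be a log canonical pair with $D$ reduced. The sheaf $\Omega^{[q]}_X(\log D)$ is the direct image of the sheaf of logarithmic $q$-forms on the locus where the pair is log smooth. We use the extension theorem of Greb, Kebekus, Kov\'acs and Peternell \cite[Theorem 1.5]{GKKP}. It implies that a local section of this sheaf pulls back, on any log resolution, to a form with at most logarithmic poles along the exceptional divisor and the strict transform of $D$.

\begin{proof}[Proof of Theorem A]
Let $\pi:Y\to X$ be a log resolution. Let $D_Y$ be the sum of the strict transform of $D$ and of the reduced exceptional divisor. The divisor $K_Y+D_Y-\pi^*(K_X+D)$ is effective and exceptional, so
\[\vol(K_X+D+B+tL)=\vol(K_Y+D_Y+\pi^*B+t\pi^*L).\]
By Theorem \ref{thm:smooth}, it is enough to show that $\pi^*L$ is dominated by $q$-forms on $(Y,D_Y)$.

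Let $\sigma$ be a non-zero rational section of $L$, viewed as a rational $q$-form, and identify $L$ with the Weil divisor of $\sigma$. Let $L^+$ be the divisor of $\sigma$ as a rational section of $\Omega^q_Y(\log D_Y)$. Then $\mathcal O_Y(L^+)$ maps non-trivially to $\Omega_Y^q(\log D_Y)$. The coefficients of $L^+-\pi^*L$ along non-exceptional divisors are non-negative. We check that the same holds along an exceptional prime divisor $E$.

Choose an affine open set $U$ meeting $\pi(E)$ on which some multiple of $L$ is principal. Let $g:U'\to U$ be the associated index one cover. It is \'etale in codimension one, so $(U',g^*D)$ is log canonical \cite[Proposition 5.20]{KM}. Write $g^*L=\operatorname{div}(\phi)$. Then $\phi^{-1}g^*\sigma$ is a section of $\Omega^{[q]}_{U'}(\log g^*D)$.

Let $E'$ be a divisor over $U'$ lying above $E$, with ramification index $e$. At the generic point of $E'$, the bundle $\Omega^q(\log E')$ is the pull-back of $\Omega^q(\log E)$. So the order of $\phi^{-1}g^*\sigma$ along $E'$, as a logarithmic form, is $e$ times the coefficient of $E$ in $L^+-\pi^*L$. By the extension theorem, this order is non-negative.
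\end{proof}

\section{The two ends of the formula and the case of equality}
\label{sec:cons}

\subsection{At $t=0$: semistability}
Let $(X,D)$ be a projective log canonical pair with $D$ reduced and $K_X+D$ nef and big. Let $\G\subset\Omega^{[1]}_X(\log D)$ be a subsheaf of rank $q$, whose determinant need not be $\Q$-Cartier. On a log resolution as above, $\det\G$ determines a saturated invertible subsheaf $L\subset\Omega^q_Y(\log D_Y)$, and $\pi_*L-c_1(\G)$ is effective. Theorem \ref{thm:smooth} gives
\[\vol(\pi^*(K_X+D)+tL)\le(1+t)^q(K_X+D)^n,\]
with equality at $t=0$. Differentiating, we get
\[c_1(\G)\cdot(K_X+D)^{n-1}\le\frac qn\,(K_X+D)^n.\]
This is the semistability theorem of \cite{Enoki,Gue}.

\subsection{At $t=\infty$: growth of sections and products of volumes}

\begin{coro}\label{cor:bs}
Let $(X,D)$ be log smooth, and let $L$ be a line bundle with a non-zero map to $\Omega_X^q(\log D)$.
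\begin{enumerate}
\item[$(i)$] If $A$ is ample and $\lambda>0$ is such that $\lambda A-K_X-D$ is nef, then $\vol(A+sL)\le(1+\lambda s)^qA^n$ for all $s\ge0$.
\item[$(ii)$] For every nef class $A$, the function $s^{-q}\vol(A+sL)$ is non-increasing on $(0,+\infty)$.
\item[$(iii)$] Let $A$ be a nef line bundle, $G$ a very ample one, and $\lambda>0$ such that $\lambda(A+nG)-K_X-D$ is nef. Then for every integer $m\ge0$,
\[h^0(X,A+mL)\le\frac{(A+nG)^n}{n!}\,(1+\lambda m)^q .\]
In particular, Nakayama's numerical dimension \cite{Nak} satisfies $\kappa_\sigma(L)\le q$.
\end{enumerate}
\end{coro}

\begin{proof}
Let $A$ and $\lambda$ be as in $(i)$. We apply Theorem \ref{thm:smooth} with $B=\lambda A-K_X-D$ and $t=\lambda s$. It shows that $(\lambda^{-1}+s)^{-q}\vol(A+sL)$ is non-increasing in $s$. This gives $(i)$. Letting $\lambda\to\infty$ gives $(ii)$ for ample $A$, and the nef case follows by continuity.

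For $(iii)$, it suffices by $(i)$ to check that $n!\,h^0(X,M)\le\vol(M+nG)$ for every line bundle $M$ with a non-zero section. We use Okounkov bodies \cite{LM} for a flag cut out near a point by general members of $|G|$. The body of $G$ contains the standard simplex, so that of $nG$ contains the cube $[0,1]^n$. The non-zero sections of $M$ have exactly $h^0(X,M)$ distinct valuation vectors, all integral. The body of $M+nG$ contains the corresponding translates of the cube, and its Euclidean volume is $\vol(M+nG)/n!$.
\end{proof}

\begin{coro}\label{cor:prod}
Let $L$ be dominated by $q$-forms on a log smooth pair $(X,D)$. Let $\pi:Y\to X$ be a modification. Let $P$ and $H$ be nef classes on $Y$ such that $P\le\pi^*L$ and $H\le\pi^*(K_X+D+cL)$ for some $c\ge0$. Then
\[\vol(K_X+D)\ge\binom nq\,P^q\cdot H^{n-q}.\]
\end{coro}

\begin{proof}
For $t>0$ we have
\[\binom nq\,t^q\,P^q\cdot H^{n-q}\le(H+tP)^n\le\vol(K_X+D+(c+t)L)\le(1+c+t)^q\vol(K_X+D).\]
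Divide by $t^q$ and let $t\to\infty$.
\end{proof}

Let us see how this contains Kawamata's inequality \cite{Kaw}. Let $f:X\to Z$ be a surjective morphism with connected fibers onto a log smooth pair $(Z,D_Z)$ of dimension $q$. Assume that $f^{-1}(D_Z)\subset D$ and that $K_Z+D_Z$ is big. Let $(F,D_F)$ be a very general fiber, and take $L=f^*(K_Z+D_Z)$.

For $P$ we take the pull-back of a Fujita approximation of $K_Z+D_Z$. Given $m$, the linear system $|m(K_X+D+cL)|$ restricts onto the complete system $|m(K_F+D_F)|$ for a suitable large integer $c$, because $K_Z+D_Z$ is big. For $mH$ we take its moving part on a resolution. As $m\to\infty$, the degree of $H$ on the fiber approaches $\vol(K_F+D_F)$, whenever this volume is positive \cite[Theorem 11.4.11]{Laz}. Corollary \ref{cor:prod} thus gives
\[\frac{\vol(K_X+D)}{n!}\ge\frac{\vol(K_Z+D_Z)}{q!}\cdot\frac{\vol(K_F+D_F)}{(n-q)!}.\]
No positivity theorem for the direct images under $f$ has been used. Corollary \ref{cor:prod} applies equally when $L$ is the conormal determinant of a foliation with transcendental leaves.

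\subsection{The case of equality}

\begin{theo}\label{thm:eq}
Let $X$ be a projective manifold with $K_X$ ample, and let $L\subset\Omega^q_X$ be an invertible subsheaf. The following are equivalent:
\begin{enumerate}
\item[$(i)$] $\vol(K_X+tL)=(1+t)^qK_X^n$ for some $t>0$;
\item[$(ii)$] the same equality holds for all $t\ge0$;
\item[$(iii)$] $L=\det\G$ for a direct summand $\G$ of $\Omega^1_X$ of rank $q$.
\end{enumerate}
\end{theo}

\begin{proof}
Let $\om$ be the K\"ahler-Einstein metric, so that $\Ric\om=-\om$. Let $u$ be the section of $\Omega^q_X\otimes L^{-1}$ given by the inclusion. We first assume that
\begin{equation}\label{eq:slopeeq}
n\,L\cdot K_X^{n-1}=q\,K_X^n .
\end{equation}
Then $L$ has a metric whose curvature satisfies $\tr_\om\rho=q$. The trace of \eqref{eq:bochner} reads $\Delta_\om|u|^2=|\nabla u|^2$. So $u$ is parallel, and we may assume that $|u|=1$.

The linear form $\alpha\mapsto\alpha[u]$ is then represented by a parallel hermitian endomorphism of $T_X$, with constant eigenvalues $\mu_1,\dots,\mu_n\in[0,1]$. In a unitary basis of eigenvectors, $\mu_j=\sum_{I\ni j}|u_I|^2$. The eigenbundles are parallel, so $\om$ is locally a product of K\"ahler-Einstein metrics $\om_\mu$, one for each eigenvalue $\mu$. By \eqref{eq:bochner} we have $\rho(\xi)=-R_\xi[u]$, which means that $\rho=\sum_\mu\mu\,\om_\mu$. Hence $L$ is nef, and
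\begin{equation}\label{eq:poly}
\vol(K_X+tL)=K_X^n\prod_{j=1}^n(1+t\mu_j)\qquad\text{for all }t\ge0 .
\end{equation}

Assume $(i)$. By Theorem A, equality holds on the whole interval $[0,t]$. Differentiating at $0$ gives \eqref{eq:slopeeq}. By \eqref{eq:poly}, exactly $q$ of the $\mu_j$ are equal to $1$ and the others vanish. So $u$ has a single non-zero coefficient $u_I$, and $L$ is the determinant of a parallel subbundle of $\Omega_X^1$. This proves $(iii)$.

Assume $(iii)$. Semistability, applied to $\G$ and to a complement, gives \eqref{eq:slopeeq}. Since $u$ is decomposable, $q$ of the $\mu_j$ are equal to $1$ and the others vanish. So \eqref{eq:poly} gives $(ii)$, which implies $(i)$.
\end{proof}

\begin{rema}\label{rem:open}
Let $L_i$ be line bundles mapping non-trivially to $\Omega_X^{q_i}(\log D)$. It is natural to ask whether
\[\vol\Big(K_X+D+\sum_it_iL_i\Big)\le\prod_i(1+t_i)^{q_i}\ \vol(K_X+D)\qquad\text{for }t_i\ge0 .\]
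This would be a first step from differential forms to arbitrary tensors, and we do not know whether it holds. With several forms, Step 2 produces mixed terms $\rho_i[u_j]$ with $i\ne j$, and the Nakano identity does not control their sign.
\end{rema}

\end{document}
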